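\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{{\bf u}}
\newcommand{\be}{{\bf e}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\br}{{\bf r}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\E}{{\rm E}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Var}{{\rm Var}\,}

\begin{document}

\title{Exact crowd-anticrowd fluctuations in the Minority Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the standard deviation of the attendance throughout the crowded phase of the on-line Minority Game, in the limit of many agents and for any number $s$ of strategies per agent. The game has random information, linear payoff and unbiased initial scores. The result is fixed by two scalar equations, which we prove have exactly one solution below the critical point. For $s=2$ the fluctuations approach their critical value with exponent $2/3$ and a logarithmic correction. For general payoffs, including the original sign rule, we obtain the exact amplitude of the crowd term, with an error bound valid at every memory size.
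\end{abstract}

\maketitle

The Minority Game (MG) of Challet and Zhang \cite{cz} is a standard model of adaptive agents who compete using shared information. Each of $N$ agents holds $s$ strategies, which prescribe an action for each of $P=2^m$ histories. The standard deviation $\sigma$ of the attendance depends non-monotonically on $\alpha=P/N$ \cite{savit}. Hart {\em et al.} \cite{hart} attributed this to the imperfect cancellation of crowds by anticrowds. Their formula needs the crowd-anticrowd correlation as an input, and they gave closed forms for two limiting choices of it. Replica and generating-functional calculations have located a transition at $\alpha_c(s)$ and described the phase $\alpha>\alpha_c$ \cite{cmz,hc,sc}. The crowded phase $\alpha<\alpha_c$ has proved harder. Coolen and Heimel \cite{ch} derived exact dynamical equations for $s=2$, but did not solve them there. Marsili and Challet \cite{mc} proposed an approximate Langevin equation and found its stationary distribution. They evaluated $\sigma$ from it by Monte Carlo sampling, or by an expansion for very noisy agents. Apart from spherical modifications of the game \cite{sph}, we know of no exact expression for $\sigma$ across the crowded phase (see also Ref.~\cite{open}).

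Here we derive such an expression, Eqs.~(\ref{p})--(\ref{main}), for every $s\ge2$ and every $\alpha<\alpha_c$. We also show that the approximation of Ref.~\cite{mc} has no effect on $\sigma$ as $N\to\infty$. Together with the known result above $\alpha_c$, this gives the whole curve with no adjustable or simulated input. The word `exact' has its usual meaning in mean-field theory. We take $N\to\infty$ by the saddle-point and cavity methods, in which intensive quantities self-average and their deviations are exponentially rare. We do not claim mathematical rigour for these methods. Our one further assumption is that $\sigma$ settles to a constant at long times.

We use the full strategy space, and draw the history $\mu$ at random in each round \cite{cavagna}, as in Refs.~\cite{cmz,ch,mc}. Bold symbols denote vectors with $s$ components. The actions prescribed to agent $i$ for history $\mu$ form the vector $\bg_i^\mu$, whose entries are independently $\pm P^{-1/2}$. The agent's scores are $\bu_i$. Let $f(\bu)=\max_j u_j$, so that $\be=\nabla f$ is the unit vector marking the strategy played. The excess demand for history $\mu$ is $\sqrt P A_\mu$, where $A_\mu=\sum_i\bg_i^\mu\cdot\be(\bu_i)$. Scores start at zero, and ties are broken at random. After a round with history $\mu$, each $\bu_i$ changes by $-\bg_i^\mu\gamma(A_\mu)$. The linear payoff is $\gamma(A)=A$, and the sign payoff of Refs.~\cite{cz,hart} is $\gamma(A)={\rm sgn}\,A$.

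Following Ref.~\cite{ch} we let the rounds occur at Poisson times, so that history $\mu$ has its own unit-rate counter $n_\mu(\tau)$. The game is then
\begin{equation}
\bu_i=\sum_\mu\bg_i^\mu x_\mu,\qquad
dx_\mu=-\gamma(A_\mu)\,dn_\mu,\qquad
A_\mu=\frac{\partial F}{\partial x_\mu},\qquad
F(x)=\sum_i f(\bu_i),
\label{game}
\end{equation}
with $x(0)=0$ and $A_\mu$ evaluated just before each jump. The function $F$ is convex and homogeneous of degree one. We want
\begin{equation}
V\equiv\frac{4\sigma^2}{N}=\frac1N\sum_\mu\langle A_\mu^2\rangle=\alpha\langle A^2\rangle ,
\end{equation}
which equals 1 for coin-tossing agents. In the reduced strategy space of Ref.~\cite{hart}, different strategy pairs are orthogonal and $\sum_\mu A_\mu^2$ becomes $\sum|n_R-n_{\bar R}|^2$, where $n_R$ and $n_{\bar R}$ are the sizes of a crowd and its anticrowd. Thus $|\nabla F|^2$ is the crowd-anticrowd sum for the full strategy space.

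We first take $N\to\infty$ at fixed $\alpha$ and $\tau$. In the generating functional, the definitions of $\bu_i$ and $A_\mu$ are imposed with conjugate fields $\hat\bu_i$ and $\hat A_\mu$. The strategies then appear only in factors $\exp(-ig_{ij}^\mu Y_{ij}^\mu)$, where $Y_{ij}^\mu=\int d\tau\,(\hat u_{ij}x_\mu+\hat A_\mu e_{ij})$. Averaging over them gives $\exp[-\sum (Y_{ij}^\mu)^2/2P+O(1)]$. Each term of the expanded square is a sum over agents multiplied by a sum over histories. At the saddle point each sum sees only the mean of its partner, and averages of conjugate fields alone vanish by causality. The terms $\hat u\hat u\,xx$ and $\hat A\hat A\,ee$ produce Gaussian noises, and the cross term produces two retarded reactions. We are left with one agent and one history,
\begin{equation}
\bu=\bzeta+K\be,\qquad A=\eta+Gx,\qquad dx=-\gamma(A)\,dn ,
\label{dmft}
\end{equation}
where $(K\be)(\tau)=\int_0^\tau K(\tau,\tau')\be(\tau')d\tau'$, and likewise for $G$, which includes an instantaneous part. The centred Gaussian noises $\bzeta,\eta$ and the counter $n$ are independent, and
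\begin{align}
\langle\zeta_j(\tau)\zeta_k(\tau')\rangle&=\delta_{jk}\langle x(\tau)x(\tau')\rangle, &
K(\tau,\tau')&=\frac{\delta\langle x(\tau)\rangle}{\delta\eta(\tau')},\nonumber\\
\langle\eta(\tau)\eta(\tau')\rangle&=\frac1\alpha\langle\be(\tau)\cdot\be(\tau')\rangle, &
G(\tau,\tau')&=\frac1\alpha\sum_j\frac{\delta\langle e_j(\tau)\rangle}{\delta\zeta_j(\tau')} .
\label{closure}
\end{align}
For $s=2$ and linear payoff, this is the theory of Ref.~\cite{ch} with the history variable kept explicit.

These equations bound $V$ for any payoff and at any time $\tau>0$. Let $\E$ denote an average over a standard Gaussian vector $\bz$. Write $c_s=\E f(\bz)$ and $v_s=\Var f(\bz)$ for the mean and variance of its largest component. The components of $G\bzeta$ are independent Gaussians of variance $R^2=\langle(Gx)^2\rangle$. Gaussian integration by parts gives
\[
\alpha R^2=\langle\be\cdot G\bzeta\rangle\le\langle f(G\bzeta)\rangle=c_sR .
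\]
Since $\langle\eta^2\rangle=1/\alpha$, the triangle inequality yields $\sqrt V\le c_s/\sqrt\alpha+1$.

For a lower bound, put $C=\langle x^2\rangle$ and $\bz=\bzeta/\sqrt C$. Integration by parts gives $\langle x\,K\eta\rangle=\langle(K\eta)^2\rangle$, so that $\langle(K\eta)^2\rangle\le C$ and hence $\langle|K\be|^2\rangle\le\alpha C$. Take any probability vector $\bp(\bz)$ and write $\|\bp\|^2=\E|\bp|^2$. Euler's identity $x\cdot\nabla F=F$ and the Cauchy-Schwarz inequality give
\begin{equation}
\sqrt{\alpha VC}\ \ge\ \alpha\langle xA\rangle=\langle f(\bu)\rangle\ \ge\ \langle\bp\cdot\bu\rangle\ \ge\ \sqrt C\,\big(\E\bp\cdot\bz-\sqrt\alpha\,\|\bp\|\big).
\label{lower}
\end{equation}
Choosing $\bp=\be(\bz)$ and combining the two bounds, we find, to leading order in $N$,
\begin{equation}
\bigg|\,\sigma-\frac{c_sN}{2^{m/2+1}}\bigg|\le\frac{\sqrt N}{2}.
\label{bound}
\end{equation}
Thus $\sigma$ differs from a simple crowd term by at most the coin-toss value. This holds for all $\alpha$ and $s$, includes the sign payoff, and needs no stationarity. The argument is a dynamical counterpart of Gordon's Gaussian bounds \cite{gordon}.

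The right side of Eq.~(\ref{lower}) can be made positive precisely when $\alpha$ is below
\begin{equation}
\alpha_c=\max_{\bp}\ \frac{(\E\bp\cdot\bz)^2}{\|\bp\|^2}.
\label{ac}
\end{equation}
The best $\bp$ minimizes the convex functional $\sqrt{\alpha_c}\|\bp\|-\E\bp\cdot\bz$, with minimum zero. It therefore satisfies
\begin{equation}
\bp=\Pi(\lambda\bz),\qquad \lambda\,\E\bp\cdot\bz=\|\bp\|^2
\label{crit}
\end{equation}
for some $\lambda>0$, where $\Pi$ is the Euclidean projection onto probability vectors. Conversely, Eq.~(\ref{crit}) implies $\lambda\E\bp'\cdot\bz\le\E\bp'\cdot\bp\le\|\bp'\|\|\bp\|$ for every $\bp'$, so any solution attains the maximum. Equation (\ref{crit}) is the known condition for the transition \cite{cmz,sc}, which gives $\alpha_c\approx0.3374$ for $s=2$. Hence $V$ is bounded away from zero in the crowded phase.

We now specialize to the linear payoff. Write $dx=-A\,d\tau-dJ$, with $dJ=A\,(dn-d\tau)$. Given $\eta$, the process $J$ is a martingale. It is therefore uncorrelated with $\eta$, and has uncorrelated increments of variance $\langle A^2\rangle d\tau$. The equation $dx+Gx\,d\tau=-\eta\,d\tau-dJ$ is linear with a non-random kernel, so
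\[
x(\tau)=\int_0^\tau K(\tau,\tau')\,[\eta(\tau')d\tau'+dJ(\tau')],
\]
where $K$ is its Green function. Consequently $K$, $\langle xx\rangle$ and $\langle A^2\rangle$ depend on $J$ only through its covariance. These are the only properties of the history that enter Eq.~(\ref{closure}) and $V$. We may therefore replace $J$ by an independent Gaussian process with the same covariance. The resulting equations are those which the saddle-point calculation gives for
\begin{equation}
dx_\mu=-\frac{\partial F}{\partial x_\mu}d\tau+\sqrt{2T(\tau)}\,dw_\mu,\qquad T(\tau)=\frac{V(\tau)}{2\alpha},
\label{lang}
\end{equation}
where the $w_\mu$ are independent Wiener processes. This is the Langevin equation of Marsili and Challet, who reached it by an approximation that they left unproved (Eq.~(13) of Ref.~\cite{mc}). It does not describe the individual $x_\mu$, which make jumps of order one, and its diffusion matrix is not the true one \cite{ch}. Nevertheless it gives $V(\tau)$ exactly. A similar reduction is known for stochastic gradient descent on least-squares problems \cite{sgd}.

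Next we determine where Eq.~(\ref{lang}) leads when $\alpha<\alpha_c$. The function $F$ is the support function of the set of mean demands that the agents can produce by mixing their strategies. In this phase the origin lies inside that set \cite{cmz}, so $\pi_T\propto e^{-F/T}$ is normalizable. By homogeneity, a change of $T$ only rescales $x$. Hence {\em the distribution of $\nabla F$ under $\pi_T$ is independent of $T$}. Homogeneity also gives $\langle F\rangle=PT$, and the relative entropy
\[
D(\pi_{T_0}|\pi_T)=P\,[\,T_0/T-1-\ln(T_0/T)\,].
\]

Because $N\to\infty$ was taken first, we need a relaxation estimate that is uniform in $P$. Let $\rho_\tau$ be the law of $x(\tau)$, and let $W$ be the quadratic Wasserstein distance. For a Langevin process in a convex potential, and any fixed law $\pi$, one has the instantaneous inequality \cite{ags}
\[
\frac12\frac{d}{d\tau}W^2(\rho_\tau,\pi)\le T\,[\,D(\pi|\pi_T)-D(\rho_\tau|\pi_T)\,].
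\]
By assumption $T(\tau)$ has a limit $T_0$, which is positive by Eq.~(\ref{lower}). Taking $\pi=\pi_{T_0}$ and integrating gives
\begin{equation}
\frac1{PL}\int_0^L T\,D(\rho_\tau|\pi_T)\,d\tau\le
\frac{\langle|x|^2\rangle_{\pi_{T_0}}}{2PL}+\frac1L\int_0^L\Big[T_0-T-T\ln\frac{T_0}T\Big]d\tau .
\label{relax}
\end{equation}
We find below that $\langle|x|^2\rangle_{\pi_{T_0}}=O(P)$. The right side therefore vanishes when $P\to\infty$ and then $L\to\infty$. Now consider the event that $|\nabla F|^2/N$ differs from its equilibrium value by a given amount. Its probability is at most $e^{-cP}$ under every $\pi_T$, for some $c>0$. Its probability under $\rho_\tau$ is then at most $[D(\rho_\tau|\pi_T)+\ln2]/cP$, whose time average vanishes. The only possible limit of $V(\tau)$ is thus its value under $\pi_1$. Conversely, that value gives a stationary solution of Eq.~(\ref{lang}).

We evaluate it by the cavity method. A single pure state suffices because $\pi_1$ is log-concave \cite{logconcave}. Define $a^2=P^{-1}\sum_\mu\langle x_\mu\rangle^2$ and $b^2=P^{-1}\sum_\mu\Var x_\mu$. If one agent is removed from $F$, that agent's scores are Gaussian, with variance $b^2$ and a quenched mean $\bh=a\bz$. Restoring the agent gives the score distribution
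\begin{equation}
\nu(\bu)\propto\exp\Big[-\frac{|\bu-\bh|^2}{2b^2}-f(\bu)\Big].
\label{nu}
\end{equation}
Let $\bp=\langle\be\rangle_\nu$ be the frequencies with which the agent uses the $s$ strategies. Put $Q=\|\bp\|^2$ and $B=\partial\bp/\partial\bh$. Integration by parts and differentiation with respect to $\bh$ give
\begin{gather}
\bar\bu\equiv\langle\bu\rangle_\nu=\bh-b^2\bp,\qquad
{\rm Cov}(\be,\bu)=b^2B,\qquad {\rm Cov}(\bu,\bu)=b^2(1-b^2B),
\label{moments}\\
\langle\nabla\cdot\be\rangle_\nu=\big\langle\be\cdot[\be+(\bu-\bh)/b^2]\big\rangle_\nu=1-|\bp|^2+\tr B .
\label{div}
\end{gather}

Now add one history, whose variable $x_0$ shifts each $\bu_i$ by the small amount $\bg_i^0x_0$. We expand the logarithm of the partition function to second order. The off-diagonal terms carry independent random signs and drop out, which leaves
\[
-x_0\sum_i\bg_i^0\cdot\bp_i-\frac{x_0^2}{2P}\sum_i\big[\langle\nabla\cdot\be_i\rangle-(1-|\bp_i|^2)\big].
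\]
The first sum is a quenched Gaussian field of variance $Q/\alpha$. By Eq.~(\ref{div}), the inverse variance of $x_0$ is $\E\tr B/\alpha$. The new history must have the same statistics as the others, so $\alpha=b^2\,\E\tr B$ and $a^2=b^4Q/\alpha$.

Set $\lambda=a/b^2$, and let $\phi$ and $\Phi$ be the standard normal density and distribution function. Equation (\ref{nu}) gives the frequencies explicitly:
\begin{equation}
p_j(\bz)\propto\int dt\;e^{-bt}\,\phi(t-\lambda bz_j)\prod_{k\ne j}\Phi(t-\lambda bz_k),\qquad\sum_jp_j=1 .
\label{p}
\end{equation}
Since $\E\bp\cdot\bz=a\,\E\tr B$, the two conditions on $\lambda$ and $b$ become
\begin{equation}
\E\bp\cdot\bz=\alpha\lambda,\qquad Q\equiv\E|\bp|^2=\alpha\lambda^2 .
\label{sc}
\end{equation}
Finally, integration by parts under $\pi_1$ gives $\langle|\nabla F|^2\rangle=\langle\nabla^2F\rangle$. Because $\sum_\mu g_{ij}^\mu g_{ik}^\mu\to\delta_{jk}$, this equals $\sum_i\langle\nabla\cdot\be_i\rangle$ to leading order. Equation (\ref{div}) then yields our main result,
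\begin{equation}
\boxed{\ \frac{4\sigma^2}{N}=1-Q+\frac{\alpha}{b^2}\qquad(\alpha<\alpha_c).\ }
\label{main}
\end{equation}

The term $1-Q$ is what the agents would produce by switching strategies independently at the same frequencies. The term $\alpha/b^2$ is the total covariance between different agents, and so measures the uncancelled crowd. At the actual temperature we also have $\langle\partial A_\mu/\partial x_\mu\rangle=\langle A^2\rangle/T=2$. A round with history $\mu$ therefore turns $A_\mu$ into $-A_\mu$ to leading order: each crowd creates an equally large anticrowd for the same history.

We now prove that Eq.~(\ref{sc}) has exactly one solution $\lambda,b>0$ for each $\alpha\in(0,\alpha_c)$. There is none above $\alpha_c$, by Eq.~(\ref{ac}). For existence, note that convexity and Eq.~(\ref{moments}) give
\begin{equation}
f(\bar\bu)\le\langle f\rangle_\nu=\langle\be\cdot\bu\rangle_\nu=\bp\cdot\bar\bu+b^2\tr B,\qquad b^2\tr B\le s .
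\label{jensen}
\end{equation}
As $\bar\bu=b^2(\lambda\bz-\bp)$, every probability vector $\bp'$ obeys
\begin{equation}
(\bp'-\bp)\cdot(\lambda\bz-\bp)\le s/b^2 .
\label{vi}
\end{equation}
Consider the continuous function $\Psi(\lambda,b)=\lambda\E\bp\cdot\bz-Q$. We have $\Psi\le\lambda c_s-1/s$, while Eq.~(\ref{vi}) with $\bp'=\be(\bz)$ gives $\Psi\ge\lambda c_s-1-s/b^2$. The zeros of $\Psi$ therefore separate small $\lambda$ from large $\lambda$, and contain a connected set spanning any compact range of $b>0$. On this set Eq.~(\ref{sc}) holds with $\alpha=Q/\lambda^2=\E\tr{\rm Cov}(\be,\bu)$.

It remains to find the range of this $\alpha$. The Brascamp-Lieb inequality \cite{bl} states that $\Var_\nu\psi\le b^2\langle|\nabla\psi|^2\rangle_\nu$ for any $\psi$. It gives $\alpha\le\sqrt s\,b$, so $\alpha\to0$ as $b\to0$. Next take $\bp'=\Pi(\lambda\bz)$, which satisfies $(\bp-\bp')\cdot(\lambda\bz-\bp')\le0$. Adding this to Eq.~(\ref{vi}) gives $|\bp-\Pi(\lambda\bz)|^2\le s/b^2$. As $b\to\infty$ the bounds on $\Psi$ confine $\lambda$ to a compact interval of positive values, and every limit point solves Eq.~(\ref{crit}). Hence $\alpha\to\alpha_c$, and all intermediate values are attained.

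For uniqueness, define
\[
\Lambda(\bar\bu,t)=\min_{\btheta}\ \ln\int d\bu\,\exp\Big[-f(\bu)-\tfrac12e^{-2t}|\bu-\bar\bu|^2+\btheta\cdot(\bu-\bar\bu)\Big]-st .
\]
At the minimum the integrand has mean $\bar\bu$. It is proportional to $\nu$, with $b=e^t$ and $\btheta=\bp$. Thus $\partial\Lambda/\partial\bar\bu=-\bp$ and $\partial\Lambda/\partial t=-b^2\tr B$.

We claim that $\Lambda$ is jointly concave. Move to $(\bar\bu+\epsilon b\bv,\,t+\epsilon\ell)$ with $\btheta$ held fixed. This gives an upper bound on $\Lambda$ that is exact at $\epsilon=0$. In terms of the centred variable $\br=(\bu-\bar\bu)/b$ and the function $\psi=\ell|\br|^2+\bv\cdot\br$, we obtain
\begin{equation}
\frac{d^2\Lambda}{d\epsilon^2}\le\Var\psi-|\bv|^2-2\ell^2\langle|\br|^2\rangle
=\Var\psi-|\langle\nabla\psi\rangle|^2-\tfrac12\Var\nabla\psi .
\label{concave}
\end{equation}
Here gradients are taken in $\br$, and the variance of a vector is summed over its components.

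To show that the right side is not positive, we adapt the method of Ref.~\cite{cfm}. We may smooth $f$ and pass to the limit afterwards. The law of $\br$ is then $e^{-U}$ with $\nabla\nabla U\ge1$. Let ${\cal L}=\nabla^2-\nabla U\cdot\nabla$, and solve $-{\cal L}\chi=\psi-\langle\psi\rangle$. Two integrations by parts, followed by the Brascamp-Lieb inequality for each component of $\nabla\chi$, give
\[
\langle({\cal L}\chi)^2\rangle=\langle|\nabla\nabla\chi|^2\rangle+\langle\nabla\chi\cdot\nabla\nabla U\,\nabla\chi\rangle\ge2\Var\nabla\chi+|\langle\nabla\chi\rangle|^2 .
\]
Insert this into $\Var\psi=2\langle\nabla\psi\cdot\nabla\chi\rangle-\langle({\cal L}\chi)^2\rangle$, and complete the square separately in the mean and the fluctuation of $\nabla\chi$. The result is $\Var\psi\le|\langle\nabla\psi\rangle|^2+\frac12\Var\nabla\psi$, which proves the claim.

Suppose now that $(\lambda,b)$ and $(\lambda',b')$ solve Eq.~(\ref{sc}) for the same $\alpha$. The average of $\partial\Lambda/\partial t$ is $-\alpha$ for both. Concavity, averaged over $\bz$, therefore gives
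\[
0\le\E(\bp-\bp')\cdot(\bar\bu-\bar\bu')=-(b^2+b'^2)\big(\|\bp\|\,\|\bp'\|-\E\bp\cdot\bp'\big),
\]
where the equality uses Eq.~(\ref{sc}). By the Cauchy-Schwarz inequality $\bp$ and $\bp'$ are proportional, and hence equal. It follows that $\lambda=\lambda'$. For $\bz=(z,0,\dots,0)$ with $z\to\infty$, Eq.~(\ref{p}) gives $\ln p_2\sim-\lambda^2b^2z^2/4$. Hence $b=b'$, which completes the proof.

Above $\alpha_c$, Eq.~(\ref{lang}) was already analysed in Ref.~\cite{mc}, by taking long times at fixed large $N$. Strategies with zero frequency fall ever further behind. The remaining score differences number fewer than $P$, and are linearly independent functions of $x$. They obey a Langevin equation with constant mobility in the potential $\sum_i[f(\bu_i)-\bp_i\cdot\bu_i]$, so different agents are independent in the stationary state. With the frequencies of Refs.~\cite{cmz,sc}, this gives
\begin{equation}
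V=1-Q+\Big(\sqrt Q-\frac{\E\bp\cdot\bz}{\sqrt\alpha}\Big)^2,\qquad
\bp=\Pi(\lambda\bz),\qquad Q=\alpha\lambda^2\qquad(\alpha>\alpha_c).
\label{above}
\end{equation}
This formula is not new, but our derivation of Eq.~(\ref{lang}) removes the approximation behind it. Equation (\ref{main}) joins it continuously as $b\to\infty$.

We now give analytic expressions at the two ends of the crowded phase. As $\alpha\to0$, the lower bound on $\Psi$ forces $b\to0$. Averaging the identity in Eq.~(\ref{jensen}) gives $\alpha=\E\langle f\rangle_\nu$. Expanding the factor $e^{-f}$ in Eq.~(\ref{nu}) then yields
\[
\alpha=c_sb\sqrt{1+\lambda^2b^2}-v_sb^2+O(b^3),\qquad \lambda^2b^2=\frac{Qb^2}{\alpha}=O(b),\qquad Q=\frac1s+O(b).
\]
Hence $\alpha/b^2=c_s^2/\alpha+1/s-2v_s+O(\alpha)$, and
\begin{equation}
V=\frac{c_s^2}{\alpha}+1-2v_s+O(\alpha).
\label{small}
\end{equation}
For $s=2$ we have $c_2^2=1/\pi$ and $v_2=1-1/\pi$, so that
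\begin{equation}
\sigma^2=\frac{N^2}{\pi\,2^{m+2}}-\frac N4\Big(1-\frac2\pi\Big)+O(2^m).
\end{equation}

The $1/\alpha$ growth is well known \cite{savit,hc,herd}, and we do not claim its $s=2$ amplitude as new. At large $m$, the two limiting curves of Ref.~\cite{hart} for $s=2$ read $V=1/(3\alpha)$ and $V=1/(6\alpha)$. They bracket $1/(\pi\alpha)$, which by Eq.~(\ref{bound}) is also the leading term for the sign payoff. For large $s$, however, Eq.~(4) of Ref.~\cite{hart} gives $\alpha V\simeq s/4$, whereas $c_s^2\simeq2\ln s$. That reduced-space expression therefore does not carry over to the present game when $s$ is large.

Close to $\alpha_c$ we take $s=2$. Put $\beta=b/\sqrt2$ and $y=\lambda(z_1-z_2)$, which is Gaussian with standard deviation $\kappa=\sqrt2\lambda$. With $\omega(t)=\phi(t)/\Phi(-t)$ and $M=p_1-p_2$, Eqs.~(\ref{p})--(\ref{main}) reduce to
\begin{gather}
M(y)=\frac{\omega(\beta+\beta y)-\omega(\beta-\beta y)}{\omega(\beta+\beta y)+\omega(\beta-\beta y)},\qquad
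\E My=1+\E M^2=\alpha\kappa^2,\nonumber\\
V=1-\frac{\alpha\kappa^2}2+\frac{\alpha}{2\beta^2}.
\label{two}
\end{gather}
The critical point is $\beta\to\infty$, where $M$ becomes $y$ clipped to $[-1,1]$. There $\E(|y|-1)_+=1$, with $(\cdot)_+$ the positive part. This fixes $\kappa_c\approx2.29$ and $V_c\approx0.114$.

For large $\beta$ we use $\omega(t)=t+1/t+O(t^{-3})$. When $1-|y|\gg1/\beta$ this gives $M\simeq y-2y/[\beta^2(1-y^2)]$. In the layer $y=1-t/\beta$ we have instead $M\simeq1-\omega(t)/\beta$, and symmetrically near $y=-1$. The layers cut off a logarithmic divergence, so that
\[
1=\E M(y-M)=\E(|y|-1)_++\frac{2\phi(1/\kappa)}{\kappa}\frac{\ln\beta}{\beta^2}+O(\beta^{-2}).
\]
The $\kappa$-derivative of $\E(|y|-1)_+$ is $2\phi(1/\kappa)$. Hence
\[
\kappa-\kappa_c=-\frac{\ln\beta}{\kappa_c\beta^2}+O(\beta^{-2}).
\]

To relate $\beta$ to $\alpha$, let $y_c=\kappa_cy/\kappa$, and let $M_c$ be $y_c$ clipped to $[-1,1]$. Equation (\ref{two}) implies the identity
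\[
\kappa_c^2(\alpha_c-\alpha)+\alpha(\kappa-\kappa_c)^2=\E\big[(y_c-M)^2-(y_c-M_c)^2\big].
\]
The two layers dominate the right side, which is asymptotic to $2I\phi(1/\kappa_c)/(\kappa_c\beta^3)$, where
\[
I=\int_{-\infty}^\infty\big[(\omega(t)-t)^2-\min(t,0)^2\big]\,dt
\]
is finite and positive. The term $(\kappa-\kappa_c)^2$ is negligible in comparison. Eliminating $\beta$ gives
\begin{equation}
V-V_c=\frac{\alpha_c}{3}\,\delta^{2/3}\ln\frac1\delta+O(\delta^{2/3}),\qquad
\delta=\frac{\kappa_c^3\,(\alpha_c-\alpha)}{2I\,\phi(1/\kappa_c)} .
\label{cusp}
\end{equation}
Above $\alpha_c$, by contrast, $Q$ decreases linearly and the last term of Eq.~(\ref{above}) is quadratic in $\alpha-\alpha_c$. The critical point is therefore a local minimum of $\sigma$, with a finite slope on one side and a vertical tangent on the crowded side.

To summarize, we have calculated the crowd-anticrowd correlation of the on-line MG from the rules of the game. This gives $\sigma$ throughout the crowded phase for every $s$, and its critical singularity for $s=2$. Three limitations remain. We have shown that Eq.~(\ref{main}) is the only possible long-time limit of $\sigma$, but the existence of that limit was assumed. For the sign payoff we have only Eq.~(\ref{bound}), since the step leading to Eq.~(\ref{lang}) needs linearity. Finally, histories generated by the game itself are known to change $\sigma$ at small $\alpha$ \cite{ho}, and are not covered here.

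\end{document}
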